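\documentclass[oneside]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[english]{babel}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kR}{\mathcal{R}}
\newcommand{\kX}{\mathcal{X}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\per}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Self-avoiding polygons on affine buildings]{Self-avoiding polygons on affine buildings and Brownian motion of the Weyl chamber}
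\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study self-avoiding polygons on the building of a split semisimple group of rank $r\ge2$ over a local field. We prove that the number of polygons of length $n$ through a given vertex is asymptotic to $C\mu^n n^{-r/2-|\kR^+|}$, and that the radial part of a uniform polygon, suitably normalized, converges toward the bridge of the Brownian motion of the Weyl chamber. No parameter is assumed to be small or large. For instance the exponent is $3$ on the product of two cubic trees and $4$ on the building of $\mathrm{PGL}_3(\mathbb{Q}_2)$. The main ingredients are a proof that the two-point function is square summable at its $\ell^2$ threshold, which fails in rank one, and a lace expansion around a walk with long finite memory.
\end{abstract}

\maketitle

\noindent \textbf{A.M.S. classification:} 60K35, 82B41, 60F17, 60B15, 20E42, 05C30.

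\section{Introduction}

The Brownian motion of the Weyl chamber, or intrinsic BM \cite{Bi}, describes long loops in spaces of higher rank. Anker, Bougerol and Jeulin \cite{ABJ} obtained it as the scaling limit of the radial part of the infinite Brownian loop on a symmetric space, after the rank one case had been treated in \cite{BJ}. Schapira \cite{S} obtained it from the simple random walk on a building of type $\tilde A_r$. The same geometry governs return probabilities. For isotropic walks on an affine building of rank $r$ with positive roots $\kR^+$, their polynomial correction is $n^{-\nu/2}$ \cite{Pa2,Tr}, where
$$\nu=r+2|\kR^+|.$$
All these results concern Markov processes, whose kernels are known through an integral formula.

\vspace{0.2cm}

It is natural to ask whether this behavior is universal, and in particular whether it survives a strong interaction. The basic test is the self-avoiding polygon, a loop which visits no vertex twice. On $\mathbb Z^d$, $d\ge5$, Hara and Slade \cite{HS} proved that the self-avoiding walk is Gaussian. They used the lace expansion of Brydges and Spencer \cite{BS}, which needs a certain diagram, the bubble, to be numerically small. The recent method of \cite{DMPS} is also perturbative. On hyperbolic tessellations, the exponential growth rate of polygons was estimated in \cite{MW,Pan}.

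The work closest to ours is that of Hutchcroft \cite{Hu}. It applies to graphs with a transitive nonunimodular group of automorphisms, which include our buildings. He weights each walk by a power of the modular function and proves that, for every power other than $1/2$, the walk is ballistic with purely exponential growth. He leaves the power $1/2$ as an open problem. This is the case that controls polygons. On buildings it corresponds to the ground state $F_0$ used in \cite{S}.

\vspace{0.2cm}

In this paper we solve this case on the buildings of split groups of rank at least two. Let $p_n$ be the number of oriented self-avoiding polygons of length $n$ starting from a given vertex. Our main result, Theorem \ref{main}, says that
$$p_n\sim C\,\mu^n\,n^{-\nu/2}$$
(along even $n$ if the graph is bipartite), and that the radial part of a uniform polygon, divided by $\sqrt n$, converges toward the bridge of the intrinsic BM. The number $\mu$ is the growth rate of the $\ell^2$ operator norm of the kernel which counts self-avoiding walks. By \cite{Hu} it is strictly smaller than the connective constant. For the usual graph of the building of $\mathrm{PGL}_{r+1}$, the exponent is $r(r+2)/2$ and the limit is the process of eigenvalues of a traceless Hermitian Brownian bridge. For the standard Cayley graph of the product of two free groups of rank two, the exponent is $3$. We also prove the self-avoiding counterpart of the main theorem of \cite{S}: the self-avoiding walk weighted by $F_0$ converges toward the intrinsic BM (Theorem \ref{open}).

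The results hold for every residue field. It is not clear that large thickness would even provide a small parameter: in type $\tilde A_2$, the number of triangles at a vertex and the cube of the norm of the adjacency operator are both of order $q^3$. The assumption on the rank is necessary, since a tree has no polygons and its $F_0$-weighted self-avoiding walk is ballistic.

\vspace{0.2cm}

The heart of the proof is that the bubble is finite at $1/\mu$. We bound the weight of walks confined to a half-space by gluing many of them together. In higher rank, the half-space can be chosen invariant under a Levi subgroup of semisimple rank one, and summing over the tree of this subgroup gains one power of the distance. This is exactly what square summability requires. We then show that a finite bubble, however large, is enough. For this we keep the short loops in a finite transfer matrix and expand only the long ones.

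Several tools are borrowed. We use the tilted mass transport and the tilted Hammersley--Welsh decomposition \cite{HW} as in \cite{Hu}, the bubble inequality of \cite{MS}, and pattern and ratio arguments in the manner of Kesten \cite{Ke}. Our law of large numbers adapts Bowen's argument for uniqueness of equilibrium states \cite{Bo}. A matrix-valued lace expansion around the non-backtracking walk appears in \cite{FH}. For percolation, Blanc-Renaudie \cite{BR} removed a smallness condition by keeping local correlations in a Markov chain, with a different method and under an initial estimate on the two-point function.

\vspace{0.2cm}

Section \ref{secprel} contains the definitions and the classical facts that we use. The bubble condition is proved in Section \ref{secbubble}, and the law of large numbers in Section \ref{seclln}. In Section \ref{seclace} we determine the singularities of the transform of the two-point function, and in Section \ref{seckernel} we deduce kernel estimates. The last two sections contain the limit theorems.

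\section{Preliminaries}\label{secprel}

\noindent\textbf{The building.} Let $\mathbb F$ be a nonarchimedean local field, with uniformizer $\varpi$ and residue field of cardinality $q$. Let $\Gamma$ be the group of $\mathbb F$-points of a split adjoint semisimple group of rank $r\ge2$, not necessarily simple, and let $K$ be its subgroup of integral points. Then $\kX=\Gamma/K$ is the set of special vertices of the building. We call its base point $O$.

Let $\kR$ be the root system, in a Euclidean space $\ka$ identified with its dual. We write $W_0$ for the Weyl group, $\ka_+$ for the open Weyl chamber, $P$ for the coweight lattice, $P^+=P\cap\overline{\ka_+}$, and
$$\rho=\frac12\sum_{\alpha\in\kR^+}\alpha,\qquad \pi(x)=\prod_{\alpha\in\kR^+}\av{\alpha,x}.$$
Note that $\nu\ge6$. For $\la\in P$ set $t_\la=\la(\varpi^{-1})$. The radial part $\overline x$ of $x\in\kX$ is the unique $\la\in P^+$ such that $x\in V_\la:=Kt_\la O$. The cardinality $N_\la$ of $V_\la$ is of order $q^{2\av{\rho,\la}}$, and is a fixed multiple of this number for regular $\la$. The relative position of $gO$ and $y$ is $\overline{g^{-1}y}$. It is a Lipschitz function of the two vertices. The facts recalled in this section can be found in \cite{Ca,M,Pa1}.

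We fix a connected, locally finite, $\Gamma$-invariant graph with vertex set $\kX$. Its distance $d$ satisfies $d(O,x)\asymp|\overline x|$. We assume that one of the following holds, and define $\per$ accordingly:
\begin{itemize}
\item the graph contains a triangle ($\per=1$);
\item the graph is bipartite and contains a cycle of length four ($\per=2$).
\end{itemize}
The $1$-skeleton of the building of $\mathrm{PGL}_{r+1}$ is of the first kind. The product of $r$ regular trees of degree $q+1$, for which $\Gamma=\mathrm{PGL}_2(\mathbb F)^r$, is of the second kind. In any type, adding the edges whose relative position is a dominant short coroot creates triangles. The constants $c,C>0$ may depend on the graph and change from line to line.

The group $\Gamma$ is unimodular. Thus the number of configurations in a $\Gamma$-invariant family with several distinguished vertices does not depend on which of them is placed at $O$ \cite[Chapter 8]{LP}. We call this \emph{rerooting}.

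\vspace{0.2cm}

\noindent\textbf{Horocycles.} The Borel subgroup $B$ is transitive on $\kX$. Define $H:\kX\to P$ by $H(ut_\la O)=\la$ for $u$ in the unipotent radical of $B$, and put $\phi(x)=q^{\av{\rho,H(x)}}$. Differences $H(y)-H(x)$ are $B$-invariant, and $|H(x)|\le|\overline x|$. The modular function of $B$ is given by $\phi^2$. So the tilted mass transport principle \cite[Chapter 8]{LP} reads
\begin{equation}\label{mtp}
\sum_xf(O,x)\phi(x)=\sum_xf(x,O)\phi(x),
\end{equation}
for every $B$-invariant $f:\kX^2\to[0,\infty]$.

Let $\alpha$ be a simple root, and let $LU$ be the standard parabolic subgroup whose Levi factor $L$ has roots $\pm\alpha$. We call
$$h(x)=h_\alpha(x)=\av{2\rho-\alpha,H(x)}\in\mathbb Z$$
the \emph{height}. It is not constant, because $r\ge2$, and its differences are $LU$-invariant. The group $U$ preserves $H$. The stabilizer $U_x$ is compact, with Haar measure $q^{h(x)}$. Hence
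\begin{equation}\label{orbit}
|U_x\,y|\ge q^{h(x)-h(y)}.
\end{equation}
The set $Y=L\cdot O$ meets each $U$-orbit exactly once. Its $(K\cap L)$-orbits are the sets $Y_\la=(K\cap L)t_\la O$ with $k=\av{\alpha,\la}\ge0$, and $Y_\la$ identifies with the sphere of radius $k$ in the tree of $L$. On $Y_\la$ the height is constant, and $H$ takes the values $\la-j\alpha^\vee$, $0\le j\le k$. Counting in the tree gives
\begin{equation}\label{tree}
\sum_{x\in Y_\la:\,H(x)=\la-j\alpha^\vee}\phi(x)=
\begin{cases}q^{\av{\rho,\la}}&\text{if }j\in\{0,k\},\\(1-q^{-1})\,q^{\av{\rho,\la}}&\text{otherwise.}\end{cases}
\end{equation}

\vspace{0.2cm}

\noindent\textbf{The Macdonald polynomials.} Let $\T$ be the torus of characters $e^{i\av{\theta,\cdot}}$ of $P$. For $\la\in P^+$, Macdonald's formula reads
\begin{equation}\label{macdo}
P_\la(i\theta):=\frac1{N_\la}\sum_{x\in V_\la}\phi(x)e^{i\av{\theta,H(x)}}
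=\mathrm{const}\cdot q^{-\av{\rho,\la}}\sum_{w\in W_0}\bc(iw\theta)e^{i\av{w\theta,\la}},
\end{equation}
where
$$\bc(z)=\prod_{\alpha\in\kR^+}\frac{1-q^{-1}e^{-\av{\alpha^\vee,z}}}{1-e^{-\av{\alpha^\vee,z}}}.$$
We set $F_0(\la)=P_\la(0)$ and $F_0(x)=F_0(\overline x)$. The function $q^{\av{\rho,\la}}F_0(\la)$ is a polynomial in $\la$, whose leading part is a positive multiple of $\pi$.

A kernel on $\kX$ is \emph{radial} if it is $\Gamma$-invariant. Radial kernels commute under the operator product, which we denote by juxtaposition. We write $\|f\|_p$ for the $\ell^p$ norm of $f(O,\cdot)$. The transform
$$\hat f(\theta)=\sum_xf(O,x)\phi(x)e^{i\av{\theta,H(x)}}$$
is multiplicative and $W_0$-invariant. It is an isometry into $L^2(\T,\mathsf m)$, where $d\mathsf m=\mathrm{const}\cdot|\bc(i\theta)|^{-2}d\theta$, and
\begin{equation}\label{inv}
f(O,x)=\int\hat f(\theta)\overline{P_{\overline x}(i\theta)}\,d\mathsf m
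=\mathrm{const}\cdot q^{-\av{\rho,\overline x}}\int\hat f(\theta)e^{-i\av{\theta,\overline x}}\frac{d\theta}{\bc(i\theta)}.
\end{equation}
If $f\ge0$, its operator norm on $\ell^2(\kX)$ is $\hat f(0)=\sum_xf(O,x)F_0(x)$. Since $|P_\la(i\theta)|\le F_0(\la)$, we also have
\begin{equation}\label{cs}
|(fg)(O,x)|\le\|f\|_2\|g\|_2F_0(x).
\end{equation}

If $\per=2$, the bipartition defines a character of $\Gamma$ which is trivial on vertex stabilizers. Hence $(-1)^{d(O,x)}=e^{i\av{\theta_*,H(x)}}$ for some $\theta_*\neq0$ in $\T$. This function is constant on each $Y_\la$, so $\theta_*$ is trivial on the coroots and $\bc(i\theta+i\theta_*)=\bc(i\theta)$.

\vspace{0.2cm}

\noindent\textbf{Self-avoiding walks.} A path $\om=(\om_0,\dots,\om_n)$ has length $|\om|=n$, initial vertex $\om^-$ and final vertex $\om^+$. From now on, a \emph{walk} is a path with distinct vertices. Let $c_n(x,y)$ be the number of walks of length $n$ from $x$ to $y$. This kernel is radial and symmetric, and $c_{n+m}\le c_nc_m$. Set
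$$\mu=\lim_n\hat c_n(0)^{1/n},\qquad G_n=\mu^{-n}c_n,\qquad G=\sum_nG_n,\qquad a_n=\hat G_n(0).$$
Then $a_{n+m}\le a_na_m$ and $1\le a_n=e^{o(n)}$. The \emph{weight} of a path is
$$\wt(\om)=\mu^{-|\om|}\phi(\om^+)/\phi(\om^-).$$
The weight of a $B$-invariant set of paths is the total weight of its elements which start from $O$. Thus $a_n$ is the weight of the walks of length $n$. Weights are multiplicative under concatenation. By \eqref{mtp}, a set of paths and its reversal have the same weight.

For $n\ge3$, let $\kP_n$ be the set of \emph{polygons}: paths with $\om_0=\om_n=O$ and $\om_0,\dots,\om_{n-1}$ distinct. We put $p_n=|\kP_n|$. For any path $\om$ of length $n$ from $O$, let $Z^\om$ be the function on $[0,1]$ which interpolates linearly the values $Z^\om_{t/n}=\overline{\om_t}/\sqrt n$.

\vspace{0.2cm}

\noindent\textbf{The Brownian motion of the Weyl chamber.} Let $Q$ be a $W_0$-invariant positive definite quadratic form on $\ka$, and let $\|\cdot\|$ be the dual norm. If $\kR$ is irreducible, $Q$ is unique up to a scalar. For $x,y\in\ka_+$ set
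$$\sk_u(x,y)=u^{-r/2}\sum_{w\in W_0}\det(w)e^{-\|y-wx\|^2/2u},$$
$$\sk_u(0,y)=\sk_u(y,0)=u^{-\nu/2}\pi(y)e^{-\|y\|^2/2u}.$$
The intrinsic BM $(I_u)$ is the $\pi$-transform, started from $0$, of the Brownian motion with covariance $Q$ killed on $\partial\ka_+$ \cite{Bi,ABJ}. We denote by $(I^0_u,0\le u\le1)$ its bridge from $0$ to $0$. Let $0=u_0<\dots<u_l=1$ and $x_0=0$. Up to constants depending only on $l$ and $Q$, the densities of $(I_{u_1},\dots,I_{u_l})$ and of $(I^0_{u_1},\dots,I^0_{u_{l-1}})$ are respectively
\begin{equation}\label{fdd}
\pi(x_l)\prod_{i=1}^l\sk_{u_i-u_{i-1}}(x_{i-1},x_i)
\quad\text{and}\quad
\prod_{i=1}^l\sk_{u_i-u_{i-1}}(x_{i-1},x_i)\Big|_{x_l=0}.
\end{equation}

\section{The bubble condition}\label{secbubble}

The aim of this section is the following result.

\begin{theo}\label{bubble}
We have $\beta:=\|G\|_2^2<\infty$.
\end{theo}

We first build paths of nearly critical weight which descend in height. We use them to glue walks whose endpoints are not trapped, and we deal with trapped endpoints last. We set $\epsilon=1/(32\nu)$.

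Fix a simple root $\alpha$. The \emph{depth} of a path is $h(\om^-)-h(\om^+)$. An oriented edge of maximal depth is called \emph{steep}. Every vertex is the end of a steep edge and, by \eqref{orbit}, the start of at least two. A \emph{weak bridge} is a walk whose initial vertex is highest and whose final vertex is lowest. It is a \emph{bridge} if it is nontrivial and no other vertex is as high as the initial one. A steep edge followed by a weak bridge is a bridge, and so is a concatenation of bridges.

\begin{lem}\label{hw}
Let $\kE$ be a $B$-invariant set of walks, stable under reversal and under taking subpaths. If $\kE$ has infinite weight, then so has the set of weak bridges of $\kE$.
\end{lem}
\begin{proof}
Let $v_j$ be the weight of the weak bridges of $\kE$ with depth $j\ge0$. Cut a walk at a highest vertex, and reverse the first part. Cut each part at its last minimum, then at the last maximum of what remains, and so on. The pieces of each part are weak bridges or reversed weak bridges, with strictly decreasing depths. Hence $\wt(\kE)\le\prod_j(1+v_j)^2$.
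\end{proof}

In particular the bridges have infinite weight. So there are $b\ge1$ and $\ell_0$ such that the bridges of depth $b$ and length at most $\ell_0$ have weight at least $2q^{-\epsilon b}$. This family is $LU$-invariant. Project the endpoints on $Y$ along $U$. By \eqref{tree}, the weight is then distributed symmetrically in the variable $\av{\alpha,H(\om^+)-H(\om^-)}$. The bridges of the family for which this variable is nonpositive are called \emph{links}. They have total weight $w_*\ge q^{-\epsilon b}$, and each satisfies $\phi(\om^+)/\phi(\om^-)\le q^{-b/2}$.

A \emph{ray} is an infinite concatenation of independent links, each chosen with probability proportional to its weight. It is self-avoiding. We take the same $\ell_0$ for all $\alpha$. The $k$-th link of a ray from $x$ ends at $y$ with probability at most $q^{-k/4}\sum_{n\le k\ell_0}G_n(x,y)$. So, for every $\alpha$, the probability that a ray from $x$ visits $y$ is at most $D(x,y)$, where $D$ is the radial kernel
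$$D=\sum_{k\ge0}q^{-k/4}\sum_{n\le k\ell_0}G_n\,\mathbf 1_{\{d\le\ell_0\}}.$$
Since $a_n=e^{o(n)}$, the kernel $D_\tau(x,y)=D(x,y)e^{\tau d(x,y)}$ is a bounded operator on $\ell^2(\kX)$ for small $\tau>0$.

Let $m$ be an integer and $A\subset\kX$ a finite set. We say that $y\in A$ is \emph{exposed} in $A$ if there is a path of length at most $m$ from $y$, which does not return to $A$ and ends at a vertex $x$ with $D1_A(x)\le1/4$. This notion is $\Gamma$-invariant and does not depend on $\alpha$. An exposed vertex remains exposed in any subset containing it. A vertex of a walk is called exposed if it is exposed in the set of vertices of the walk.

\begin{lem}\label{capa}
There are $m$ and $\tau_0,c_0>0$ with the following property. For $0\le\tau\le\tau_0$ let $\psi(y)=e^{-\tau d(O,y)}$. Then the exposed vertices of any finite set $A$ have $\psi$-mass at least $c_0\psi(A)$.
\end{lem}
\begin{proof}
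Let $\mathsf P$ be the kernel of the simple random walk. Its norm $\varrho$ is the average of $\phi$ over the neighbors of $O$. By \eqref{mtp} the average of $\phi^2$ is $1$, and $\phi$ is not constant, so $\varrho<1$. Choose $\tau_0$ such that $\varrho e^{\tau_0}<1$ and $D_{\tau_0}$ is bounded. Since $\psi(x)\le\psi(x)^{1/2}\psi(y)^{1/2}e^{\tau_0d(x,y)}$, we have for $m$ large
$$\sum_{x\in A}\psi(x)\,\mathsf P^mD1_A(x)\le(\varrho e^{\tau_0})^m\hat D_{\tau_0}(0)\,\psi(A)\le\psi(A)/8.$$
So at least half of $\psi(A)$ is carried by vertices $x$ within distance $m$ of some $x'$ with $D1_A(x')\le1/4$. Such an $x'$ is not in $A$, as $D(x',x')\ge1$. The last vertex of $A$ on a geodesic from $x$ to $x'$ is exposed, and lies within distance $m$ of $x$.
\end{proof}

We fix $m$ as in this lemma. We say that an endpoint of a walk is \emph{free} if a ray from it avoids the rest of the walk with probability at least $1/2$. This depends on $\alpha$.

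\begin{lem}\label{glue}
Let $n\ge1$ and $j\ge0$. The walks of length at most $n$ and depth $j$, whose initial vertex is highest and whose final vertex is free, have weight $\Phi\le Cn^{4\epsilon}$.
\end{lem}
\begin{proof}
We may assume that $n$ is large. Let $k$ be the least integer with $q^{bk}\ge n^3$. A \emph{block} consists of a steep edge, a walk $\om$ as in the statement, and $k$ links. Let $z_M$ be the weight of the sequences of $M$ blocks whose concatenation is self-avoiding, and let $w_0$ be the weight of the steep edges.

In a self-avoiding block all vertices are strictly lower than the first one. So a block placed in front of such a sequence keeps it self-avoiding, provided that $\om$ meets neither its own $k$ links (except at $\om^+$) nor the later blocks. As $\om^+$ is free, the first condition leaves a weight at least $\frac12w_0\Phi w_*^kz_M$.

Consider the second condition. Given $\om$, the set of all continuations, made of $k$ links and a self-avoiding sequence of $M$ blocks, is invariant under $U_{\om^+}$, and so are their weights. The $i$-th of these blocks has at most $n+k\ell_0+2$ vertices, all lower than $\om^+$ by at least $ikb$. By \eqref{orbit}, the proportion of continuations whose blocks meet $\om$ is at most
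$$(n+1)(n+k\ell_0+2)\sum_{i\ge1}q^{-ikb}\le1/4.$$
Therefore $z_{M+1}\ge\frac14w_0\Phi w_*^kz_M$.

All blocks have the same depth $j'$. The $i$-th one ends at the last time when the height is at least $h(O)-ij'$. Inside a block, the sequence of links is determined in the same way by its total length. So a walk arises from at most $(k\ell_0)^M$ sequences, and
$$\Big(\tfrac14w_0\Phi w_*^k\Big)^M\le(k\ell_0)^M\sum_{i\le M(n+k\ell_0+1)}a_i.$$
Letting $M\to\infty$ gives $\Phi\le Ck\,q^{\epsilon bk}\le Cn^{4\epsilon}$.
\end{proof}

Let $d_0$ be a large integer, fixed in the next proof. Let $E_n(x,y)$ be the contribution to $G_n(x,y)$ of the walks with both endpoints exposed if $d(x,y)>d_0$, and $0$ otherwise. This kernel is radial. Put $E_{\le n}=\sum_{i\le n}E_i$ and $g_n(\la)=q^{\av{\rho,\la}}E_{\le n}(O,t_\la O)$. The next lemma contains the gain of a factor $\av{\alpha,\la}$ announced in the introduction.

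\begin{lem}\label{slice}
For every simple root $\alpha$ and all $s\ge0$, $n\ge1$,
$$\sum_{\la\in P^+:\ \av{2\rho-\alpha,\la}=s}(1+\av{\alpha,\la})\,g_n(\la)\le Cn^{8\epsilon}.$$
\end{lem}
\begin{proof}
Let $y$ be an exposed endpoint of a walk $\om$. Follow the path in the definition of exposure, and then a ray. This ray avoids $\om$ with probability at least $3/4$. After a fixed number of links it is lower than the initial path. Choose a realization of these links for which the conditional probability of avoiding $\om$ is at least $3/4$, and erase the loops. We obtain an extension of $\om$ at $y$, of length at most some constant $m'$. A ray from its tip avoids the extended walk with probability at least $3/4$.

Suppose that both endpoints are exposed and at distance more than $d_0$. The kernel $D$ tends to $0$ at infinity. So, if $d_0$ is large, the two extensions are disjoint, and both tips of the doubly extended walk are free. Cutting this walk at a highest vertex $v$ gives
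$$E_{\le n}(O,x)\le C\sum_v\Phi(v,O)\Phi(v,x).$$
Here $\Phi(v,x)=0$ if $h(x)>h(v)$. Otherwise $\Phi(v,x)$ is the sum of $\mu^{-|\om|}$ over the walks from $v$ of length at most $n+2m'$, in which $v$ is highest, and whose final vertex is free and within distance $m'$ of $x$. This kernel is $B$-invariant. By Lemma \ref{glue} and \eqref{mtp}, for all $v$ and $i$,
$$\sum_{x:\,h(x)=i}\Phi(v,x)\phi(x)\le Cn^{4\epsilon}\phi(v),\qquad
\sum_{v:\,h(v)=i}\Phi(v,O)\phi(v)\le Cn^{4\epsilon}.$$
Distinct points of $Y$ have disjoint $U_v$-orbits. So \eqref{orbit} improves the first bound to
$$\sum_{x\in Y:\,h(x)=s}\Phi(v,x)\phi(x)\le Cn^{4\epsilon}q^{s-h(v)}\phi(v).$$
Summing over $v$ with $h(v)\ge s$, we get $\sum_{x\in Y,\,h(x)=s}E_{\le n}(O,x)\phi(x)\le Cn^{8\epsilon}$. For $\la\in P^+$ we have $Y_\la\subset V_\la$, and $Y_\la$ has $\phi$-mass at least $\frac12(1+\av{\alpha,\la})q^{\av{\rho,\la}}$ by \eqref{tree}. The lemma follows.
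\end{proof}

\begin{proof}[Proof of Theorem \ref{bubble}]
\emph{Step 1: $E=\sum_nE_n$ is square summable.} Each $\la\in P^+$ satisfies $\av{\alpha,\la}\ge c|\la|$ for some simple root $\alpha$. Lemma \ref{slice} therefore gives, for $R\ge0$,
\begin{equation}\label{tail}
\sum_{|\overline x|\ge R}E_{\le n}(O,x)^2\le C\sum_{|\la|\ge R}g_n(\la)^2\le\sum_{s\ge0}\frac{Cn^{16\epsilon}}{(1+R+s)^2}\le\frac{Cn^{16\epsilon}}{1+R}.
\end{equation}
By Lemma \ref{capa} with $\tau=0$, a walk of large length $i$ has at least $c_0i/2$ exposed vertices at distance more than $d_0$ from both ends. Cutting at any of them shows that
$$E':=\sum_{n<i\le2n}E_i\le\frac Cn\,E_{\le2n}E_{\le2n}.$$
By \eqref{cs} and \eqref{tail}, $E'(O,x)\le Cn^{-1+16\epsilon}F_0(x)$. Moreover $\sum_{|\overline x|\le R}F_0(x)^2\le CR^\nu$ for $R\ge1$. With $R=n^{1/\nu}$ we obtain
$$\|E'\|_2^2\le Cn^{-2+32\epsilon}R^\nu+Cn^{16\epsilon}/R\le Cn^{-1/(2\nu)}.$$
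Summing the norms over dyadic values of $n$ gives $\|E\|_2<\infty$.

\emph{Step 2: one exposed endpoint.} Let $v_0$ be the cardinality of a ball of radius $d_0$. Choose $0<\tau\le\tau_0/2$ and $n_0$ such that $c_0\sum_{i\le n_0}e^{-2\tau i}\ge v_0+2$, and let $\psi=e^{-\tau d(O,\cdot)}$. Note that $\psi F_0\in\ell^2(\kX)$.

Let $f(O,x)$ be the sum of $\mu^{-|\om|}$ over the walks from $O$ to $x$ of length at most $n$ whose final vertex is exposed. Write $f=f_1+f_2$, according to whether the $\psi$-mass of the walk is at most $M_0$ or larger. We view these $K$-invariant functions, and their products with $\psi$, as radial kernels.

Assume $M_0\ge2v_0/c_0$. In a walk counted by $f_2$, the exposed vertices at distance more than $d_0$ from $\om^+$ have $\psi$-mass at least $c_0M_0/2$. Cutting at them gives $f_2\le\frac2{c_0M_0}(\psi f)E$. The operator norm of $\psi f$ is at most $\|\psi F_0\|_2\|f\|_2$. So we can fix $M_0$, independent of $n$, such that $\|f_2\|_2\le\|f\|_2/2$.

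Now consider a walk of length at least $n_0$ counted by $f_1$. Its exposed vertices have $\psi^2$-mass at least $v_0+2$. Let $\mathcal B$ be a ball around $O$ outside which $M_0\psi\le1$. The vertices of the walk outside $\mathcal B$ have $\psi^2$-mass at most $1$. Hence some exposed vertex lies in $\mathcal B$ and at distance more than $d_0$ from $\om^+$. Cut there. The second part is counted by $E$, and the first part by $f_1$. Repeat with the first part until its length is less than $n_0$. The cuts are made at distinct vertices of $\mathcal B$, so there are at most $|\mathcal B|$ of them. As $E$ is bounded,
$$f_1(O,\cdot)\le\sum_{i<n_0}G_i(O,\cdot)+C\sum_{y\in\mathcal B}E(y,\cdot).$$
Thus $\|f\|_2\le2\|f_1\|_2\le C$, uniformly in $n$.

\emph{Step 3.} Let $n\to\infty$ in the definition of $f$. In every walk from $O$ the exposed vertices have $\psi$-mass at least $c_0$. Cutting at them gives $G\le c_0^{-1}(\psi f)f^*$, where $f^*$ is the transpose of $f$. Hence $\|G\|_2\le c_0^{-1}\|\psi F_0\|_2\|f\|_2^2<\infty$.
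\end{proof}

\section{A law of large numbers}\label{seclln}

We start with a way of joining two walks. Let $\om'$ and $\om''$ be walks such that $\om''$ starts where $\om'$ ends. Let $y$ be the first vertex of $\om'$ which lies on $\om''$, and erase the closed path between the two visits to $y$. This gives a walk $\om$ with a marked time $t$, where $\om_t=y$. Let $\Lambda_j(\om,t)$ be $\mu^{-j}$ times the number of pairs $(\om',\om'')$ which produce $(\om,t)$ by erasing $j$ steps.

Such a pair is specified by two walks $\eta',\eta''$ which together form a closed path of length $j$ at $\om_t$. The conditions are that $\eta'$ avoids $\om[0,t-1]$ and that $\eta''$ meets $\om$ only at $\om_t$. So $\Lambda_0=1$, and
$$0\le\Lambda_j\le\beta_j:=\sum_{i\le j}(G_iG_{j-i})(O,O),\qquad\sum_j\beta_j=\beta.$$
If $\gamma$ is a $B$-orbit of oriented edges, we define $\Lambda_j^\gamma$ in the same way, from two walks joined by an edge of $\gamma$. When the two walks are disjoint, nothing is erased and $t$ is the length of the first. These functions also have a summable bound, with sum at most $1+a_1\beta$.

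Let $\chi(s)=\sum_na_ns^n$. The erasure shows that $\chi^2\le\beta\,(s\chi)'$ on $(0,1)$. Since $\chi(1)=\infty$, integration gives $s\chi(s)\le\beta/(1-s)$. By submultiplicativity and the Cauchy--Schwarz inequality,
$$(n+1)\sqrt{a_n}\le\sum_{i\le n}\sqrt{a_ia_{n-i}}\le\sum_{i\le n}a_i\le C(n+1).$$
Therefore
\begin{equation}\label{an}
1\le a_n\le C.
\end{equation}

An \emph{observable} is a bounded $B$-invariant function $f(\om,t)$ which depends only on the vertices and oriented edges of $\om[0,t]$ and of $\om[t,|\om|]$ in a ball of fixed radius around $\om_t$. The functions $\Lambda_j$ and $\Lambda_j^\gamma$ are observables. We write $f^\ell(\om,t)=f(\om[t-\ell,t+\ell],\ell)$. Values at a bounded number of times near the ends of $\om$ will play no role.

\begin{prop}\label{lln}
Let $f$ be an observable, or a function of the form $f^\ell$. There is a number $\av f$ such that
\begin{equation}\label{eqlln}
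\sum_{|\om|=n}\wt(\om)\max_{u\le n}\Big|\sum_{t\le u}\big(f(\om,t)-\av f\big)\Big|=o(n),
\end{equation}
where the sum is over walks from $O$. For $f^\ell$ and any $\eta>0$, the walks for which the maximum exceeds $\eta n$ have exponentially small weight. Moreover $\av{f^\ell}\to\av f$.
\end{prop}
\begin{proof}
Consider first $f^\ell$, which we may assume takes values in $[0,1]$. Let $\Sigma(\om)$ be its sum over all windows of length $2\ell$ in $\om$, and set
$$z_n(s)=\sum_{|\om|=n}\wt(\om)e^{s\Sigma(\om)}.$$
The sequence $e^{2\ell|s|}z_n(s)$ is submultiplicative. So $\Theta(s)=\lim n^{-1}\log z_n(s)$ exists and
\begin{equation}\label{fekete}
z_n(s)\ge e^{n\Theta(s)-2\ell|s|}.
\end{equation}
The function $\Theta$ is convex and vanishes at $0$. Let $v_-\le v_+$ be its one-sided derivatives at $0$. By Chernoff's bound, the walks with $\Sigma/n\notin[v_--\eta,v_++\eta]$ have exponentially small weight. We must show that $v_-=v_+$.

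We claim that the walks with $|\Sigma/n-v_+|\le\eta$ have weight at least $1/2$ for $n$ large. Indeed $z_n(x/n)\ge(1-o(1))e^{xv_+}$ for fixed $x>0$. By \eqref{an} we can choose $x$ so that the walks with $\Sigma/n<v_+-\eta$ contribute at most $e^{xv_+}/4$. For any $\eta'>0$, those with $\Sigma/n>v_++\eta'$ contribute $o(1)$. This proves the claim, and the same holds for $v_-$.

Suppose $v_-<v_+$, and fix an integer $M$. For $1\le i\le M$ put $k=\lfloor in/M\rfloor$. Join a walk of length $k$ with average within $\eta$ of $v_+$ to a walk of length $2n-k$ with average within $\eta$ of $v_-$. These pairs have weight at least $1/4$. Those for which more than $j_0$ steps are erased have weight at most $C\sum_{j>j_0}\beta_j\le1/8$, for a suitable $j_0$ independent of $M$. The others produce a set of walks of weight at least $1/(8\beta)$, with lengths in $[2n-j_0,2n]$ and with
$$|\Sigma-kv_+-(2n-k)v_-|\le2\eta n+O(1).$$
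If $\eta$ is small and $n$ is large, these $M$ sets are disjoint. So $M\le8\beta(j_0+1)\sup_na_n$, which is false for $M$ large.

Thus $v_-=v_+$, and we call this number $\av{f^\ell}$. The bound on the maximum follows by applying the result to initial segments and using \eqref{an}.

Finally, let $f$ be an observable of radius $j$. We have $f(\om,t)=f^\ell(\om,t)$ unless $\om$ comes within distance $j$ of $\om_t$ at a time more than $\ell$ away from $t$. This event has weight at most
\begin{equation}\label{return}
C\sum_{d(O,x)\le j}\ \sum_{i>\ell}G_i(O,x)\phi(x),
\end{equation}
which tends to $0$ as $\ell\to\infty$ by Theorem \ref{bubble}. So $\av{f^\ell}$ is a Cauchy sequence, and its limit satisfies \eqref{eqlln}.
\end{proof}

Next we compare walks of different lengths. Let $X(\om,t)$ be the indicator that $\om_t$ and $\om_{t+\per+1}$ are neighbors. We call this event a \emph{detour}. Let $X'(\om,t)$ be the number of ways of replacing the edge $\om_t\om_{t+1}$ by a path of length $\per+1$ so as to obtain a walk. Both are observables. Removing a detour is a bijection from the walks of length $n+\per$ with a marked detour onto the walks of length $n$ with a marked replacement. We call it the \emph{switch}.

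\begin{lem}\label{pattern}
We have $\av{X'}=\mu^\per\av X>0$.
\end{lem}
\begin{proof}
Fix a simple root. We first find a bridge containing a detour. If $\per=1$, take a steep edge followed by the vertices of a triangle in order of decreasing height. If $\per=2$, let $x_0x_1x_2x_3$ be a cycle in which $x_0$ is highest. Take a steep edge ending at $x_0$, then $x_1,x_2,x_3$, then a steep edge avoiding $x_2$, and a steep edge avoiding $x_1$. Heights and parities show that this path is a bridge. Let $\gamma$ be the $B$-orbit of this bridge.

Let $\kE$ be the set of walks without detours, and suppose that it has infinite weight. By Lemma \ref{hw}, it contains families $\mathcal F$ of weak bridges of bounded length and arbitrarily large weight. Concatenate, $M$ times, an element of $\gamma$, a steep edge and an element of $\mathcal F$. The result is a walk with at most $C_1M$ detours, where $C_1$ does not depend on $\mathcal F$. The decomposition is determined by a subset of these detours. Hence
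$$\big(2^{-C_1}\wt(\gamma)\,w_0\wt(\mathcal F)\big)^M\le\sum_{i\le C(\mathcal F)M}a_i,$$
which is false for $\wt(\mathcal F)$ and $M$ large. So $\wt(\kE)<\infty$.

Deleting the first edge of each detour splits a walk into elements of $\kE$. With $\Sigma$ the number of detours, this gives
$$\sum_nz_n(s)\le\sum_k(a_1e^s)^k\wt(\kE)^{k+1},$$
which is finite for some $s<0$. By \eqref{fekete} and convexity, $s\av X\le\Theta(s)<0$. So $\av X>0$.

The switch and \eqref{eqlln} give $\mu^\per\av Xa_{n+\per}=\av{X'}a_n+o(1)$. Together with \eqref{an}, this forces $\av{X'}=\mu^\per\av X$.
\end{proof}

\section{The transform of the two-point function}\label{seclace}

For $|s|<1$ set $\hat G(s,\theta)=\sum_ns^n\hat G_n(\theta)$. This function is $W_0$-invariant in $\theta$, and it is even in $\theta$ by reversal. If $\per=2$, then $\hat G(-s,\theta+\theta_*)=\hat G(s,\theta)$. We call \emph{singular} the point $(1,0)$ and, if $\per=2$, the point $(-1,\theta_*)$.

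\begin{prop}\label{pole}
The function $\hat G$ and all its derivatives in $\theta$ extend continuously to the nonsingular points of $\{|s|\le1\}\times\T$. Near $(1,0)$, the function $\Delta=1/\hat G$, its derivative $\partial_s\Delta$ and all their derivatives in $\theta$ are continuous on this set. Moreover
$$a_\infty\Delta(s,\theta)=1-s+\tfrac12Q(\theta)+o(|1-s|+|\theta|^2),$$
where $a_\infty>0$ and $Q$ is a $W_0$-invariant positive definite quadratic form.
\end{prop}
\begin{proof}
\emph{Step 1: the expansion.} Fix a large integer $\ell$. A \emph{state} is a $B$-orbit of walks of length at most $\ell$. There are finitely many states, and we denote the trivial one by $o$. Represent a state $\sigma$ by a walk ending at $O$. A path $\om$ from $O$ is \emph{$\sigma$-admissible} if the concatenation $\sigma\om$ contains no closed subpath of length between $1$ and $\ell$. In that case, let $\sigma\cdot\om$ be the orbit of the last $\ell$ steps of $\sigma\om$, or of all its steps if there are fewer. Define matrices
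$$\bG_n(\theta)_{\sigma\sigma'}=\sum_\om\wt(\om)e^{i\av{\theta,H(\om^+)}},\qquad\bG(s,\theta)=\sum_ns^n\bG_n(\theta),$$
where $\om$ runs over the $\sigma$-admissible walks of length $n$ with $\sigma\cdot\om=\sigma'$. The entries of $\bG_n$ are bounded by \eqref{an}, and $\hat G=\sum_{\sigma'}\bG_{o\sigma'}$.

Put $\mathcal U_{tt'}=-1$ if $\om_t=\om_{t'}$ and $t'-t>\ell$, and $\mathcal U_{tt'}=0$ otherwise. Let $\mathcal K[a,b]=\prod_{a\le t<t'\le b}(1+\mathcal U_{tt'})$. An admissible path of length $n$ is a walk if and only if $\mathcal K[0,n]=1$. We use the algebraic identity of the lace expansion \cite[Section 3]{Sl}, valid for arbitrary numbers $\mathcal U_{tt'}$:
$$\mathcal K[0,n]=\mathcal K[1,n]+\sum_{m=1}^n\mathcal J[0,m]\mathcal K[m,n],\qquad
\mathcal J[0,m]=\sum_{\mathcal L}\prod_{tt'\in\mathcal L}\mathcal U_{tt'}\prod_{tt'\sim\mathcal L}(1+\mathcal U_{tt'}).$$
The second sum is over laces on $[0,m]$. A lace is a set of $N\ge1$ pairs $t_it_i'$ with $t_1=0$, $t_N'=m$ and, when $N\ge2$,
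$$t_1<t_2<t_1'\le t_3<t_2'\le\dots\le t_N<t_{N-1}'<t_N'.$$
The last product is over the pairs compatible with $\mathcal L$. These include every pair outside $\mathcal L$ which lies in one of the $2N-1$ intervals delimited by the points $t_i,t_i'$.

A concatenation $\om'\om''$ is $\sigma$-admissible if and only if $\om'$ is $\sigma$-admissible and $\om''$ is $(\sigma\cdot\om')$-admissible. Summing the identity over admissible paths thus gives $\bG_n=\sum_{m=1}^n\bJ_m\bG_{n-m}$. Here $\bJ_1=\bG_1$. For $m\ge2$, the matrix $\bJ_m$ is defined like $\bG_m$, with a sum over all admissible paths and an extra factor $\mathcal J[0,m]$. Therefore
$$\bG=(1-\bJ)^{-1},\qquad\bJ(s,\theta)=\sum_ms^m\bJ_m(\theta).$$

\emph{Step 2: convergence.} Let $\Pi_m^{(N)}(x)$ be $\mu^{-m}$ times the number of pairs made of a path of length $m$ from $O$ to $x$ with no closed subpath of length at most $\ell$, and a lace with $N$ pairs which contributes to $\mathcal J[0,m]$. This function is $K$-invariant. Since $F_0$ decays exponentially and $|H(x)|\le|\overline x|$, each $\theta$-derivative of $\bJ_m$, $m\ge2$, is bounded by a constant times $\sum_{N,x}\Pi_m^{(N)}(x)$. We claim that for $\ell$ large,
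\begin{equation}\label{lace}
\sum_{m,N,x}m\,\Pi_m^{(N)}(x)<\infty.
\end{equation}

We have $\sum_nnG_n\le GG\le\beta$ pointwise. For $N=1$ the path consists of a walk to a neighbor of $O$ and one more step, so this term is finite. For $N\ge2$ the path is self-avoiding on each of the $2N-1$ intervals. If their lengths are $m_1,\dots,m_{2N-1}$ and $f_i=G_{m_i}$, the sum over $x$ is at most
$$\Big[f_1\big(f_2\cdot f_3\big(f_4\cdots f_{2N-3}(f_{2N-2}\cdot f_{2N-1})\big)\big)\Big](O,O).$$
This is read from the right: one alternately multiplies pointwise by $f_{2i}$ and applies the operator $f_{2i-1}$. For any index $i_0$ and any nonnegative symmetric radial kernels $f_i$, the expression is at most
$$\|f_{i_0}\|_\infty\prod_{i\ne i_0}\|f_i\|_2.$$
Indeed, by the inequalities of H\"older and Young, the successive kernels lie alternately in $\ell^2$ and $\ell^1$ before $f_{i_0}$ is reached, and alternately in $\ell^2$ and $\ell^\infty$ from then on.

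Write $m=\sum m_i$, and take for $i_0$ the index which carries the factor $m_i$. Each pair of the lace with odd index spans at most three intervals, and these groups of intervals are disjoint. Since the pair has length more than $\ell$, one interval in each group is longer than $\ell/3$. Let $\eta=\|\sum_{n>\ell/3}G_n\|_2$, which tends to $0$ as $\ell\to\infty$. When $\eta\le1$, the term of order $N$ in \eqref{lace} is at most $(2N-1)3^N\beta^N\eta^{N/2-1}$. This proves the claim.

We fix such an $\ell$. Then $\bJ$, $\bJ'=\partial_s\bJ$ and all their $\theta$-derivatives are continuous on $\{|s|\le1\}\times\T$.

\emph{Step 3: the kernel of $1-\bJ$.} Fix $\theta$ and $s_0$ with $|s_0|=1$. As $s\to s_0$ radially, $(s_0-s)\bG$ is bounded. Let $R$ be its limit along a subsequence. Since $\partial_s\bG=\bG\bJ'\bG$, the matrix $(s_0-s)^2\partial_s\bG$ tends to $R'=R\bJ'(s_0)R$. If $\bJ(s_0)v=v$, then $v=\bG(s)(\bJ(s_0)-\bJ(s))v$. In the limit $v=R\bJ'(s_0)v$, and hence $v=R'\bJ'(s_0)v$. So
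\begin{equation}\label{rank}
\dim\ker(1-\bJ(s_0,\theta))\le\operatorname{rank}R'.
\end{equation}

The switch preserves the endpoints of a walk. Except at a bounded number of times, it also preserves admissibility and the final state. So Proposition \ref{lln} and Lemma \ref{pattern} give $\bG_{n+\per}-\bG_n\to0$. Hence $R'=0$ unless $s_0^\per=1$. If $\per=2$, the case $s_0=-1$ reduces to $s_0=1$ by the shift $\theta\mapsto\theta+\theta_*$.

Let now $s_0=1$. Let $\mathbf E$ be the rank one matrix $\mathbf E_{\sigma\sigma'}=\mathbf 1_{\{\sigma'=o\}}$. Then $\bG\mathbf E\bG$ counts pairs of walks with no interaction between them. The erasure of Section \ref{seclln} preserves endpoints, and it too preserves admissibility and the final state when the marked time is not near an end. By Proposition \ref{lln} and dominated convergence in $j$, the coefficient of $s^n$ in $\bG\mathbf E\bG$ is $n\sum_j\av{\Lambda_j}\bG_{n-j}+o(n)$. The same argument applies with an edge of a $B$-orbit $\gamma$ between the two walks. If $H(\gamma)$ is the increment of $H$ along this edge, we get
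$$R\mathbf ER=\kappa R',\qquad\wt(\gamma)e^{i\av{\theta,H(\gamma)}}R\mathbf ER=\kappa_\gamma R',$$
where $\kappa=\sum_j\av{\Lambda_j}\ge1$ and $\kappa_\gamma=\sum_j\av{\Lambda_j^\gamma}\ge0$. The first identity shows that $R'$ has rank at most one. If $\theta\ne0$ in $\T$, connectedness gives a $\gamma$ with $e^{i\av{\theta,H(\gamma)}}\ne1$, and the two identities force $R'=0$. By \eqref{rank}, $1-\bJ$ is invertible at every nonsingular point. This proves the first assertion.

\emph{Step 4: the pole.} The matrix $1-\bJ(1,0)$ is not invertible, because $\hat G(s,0)\ge1/(1-s)$. So it has corank one, and its adjugate is nonzero. Since $\bG(s,0)=O(1/(1-s))$, the determinant of $1-\bJ(s,0)$ has a nonzero derivative at $s=1$. Write $\hat G$ as a sum of cofactors divided by this determinant. The lower bound on $\hat G(s,0)$ shows that the numerator does not vanish at $(1,0)$. This gives the regularity of $\Delta$, and $\partial_s\Delta(1,0)<0$. As $\Delta$ is even and $W_0$-invariant in $\theta$, Taylor's formula gives the expansion with a $W_0$-invariant form $Q$.

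For real $s<1$ and $\theta\in\ka$ we have
$$\sum_\om s^{|\om|}\wt(\om)\av{\theta,H(\om^+)}^2=\frac{\partial_\theta^2\Delta(s,0)}{\Delta(s,0)^2},$$
where $\partial_\theta$ is the derivative in the direction $\theta$. So $Q\ge0$. If $Q(\theta)=0$ with $\theta\ne0$, this sum is $O(1/(1-s))$. Then $\hat G(s,t\theta)\ge(1-Ct^2)/(1-s)$, which for small $t\ne0$ contradicts the first assertion. So $Q$ is positive definite.
\end{proof}

From now on the intrinsic BM is taken with covariance $Q$.

\section{Estimates of the kernels}\label{seckernel}

Fix an integer $k>\nu/2+1$, and set
$$S_n=\sum_{n_1+\dots+n_k=n}G_{n_1}\cdots G_{n_k}\ \ge\ \binom{n+k-1}{k-1}G_n.$$
Its transform is the coefficient of $s^n$ in $\hat G^k$. Near $(1,0)$ we have $|\Delta|\ge c(|1-s|+|\theta|^2)$ and $|\nabla_\theta\Delta|\le C|\theta|$. So Cauchy's formula on the circle $|s|=e^{-1/n}$ gives, for every derivative $\partial^M$ of order $M\ge0$ in $\theta$,
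\begin{equation}\label{Shat}
|\partial^M\hat S_n(\theta)|\le C_M\,(n^{-1}+|\theta|^2)^{1-k-M/2}.
\end{equation}
Here $|\theta|$ is the distance to $0$, or to $\{0,\theta_*\}$ if $\per=2$. Substituting $s=e^{-(1+it)/n}$ and using dominated convergence, we also get
\begin{equation}\label{Slim}
n^{1-k}\hat S_{n'}(\theta/\sqrt n)\to\frac{a_\infty^ku^{k-1}}{(k-1)!}e^{-uQ(\theta)/2}\qquad\text{when }n'/n\to u>0.
\end{equation}

\begin{prop}\label{heat}
For all $n\ge1$ and $x\in\kX$,
$$G_n(O,x)\le Cn^{-\nu/2}F_0(x),\qquad\sum_yG_n(O,y)F_0(y)\,d(O,y)^4\le Cn^2.$$
\end{prop}
\begin{proof}
The density of $\mathsf m$ is $O(|\theta|^{2|\kR^+|})$. So \eqref{inv} and \eqref{Shat} give $S_n(O,x)\le Cn^{k-1-\nu/2}F_0(x)$, whence the first bound. The function $1/\bc(i\theta)$ is smooth on $\T$ and is $O(|\theta|^{|\kR^+|})$. Integrating by parts $M$ times in the second formula of \eqref{inv}, we get for $y\in V_\la$
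$$S_n(O,y)\le C_M\,q^{-\av{\rho,\la}}n^{k-1-(r+|\kR^+|)/2}(1+|\la|/\sqrt n)^{-M}.$$
Since $N_\la F_0(\la)\le Cq^{\av{\rho,\la}}(1+|\la|)^{|\kR^+|}$, the second bound follows by summing over $\la$.
\end{proof}

Apply the first bound to the longest factor and \eqref{an} to the others. This gives
\begin{equation}\label{loop}
(G_{n_1}\cdots G_{n_i})(O,O)\le C_i\,(1+n_1+\dots+n_i)^{-\nu/2}.
\end{equation}

For $\la,\la'\in P^+$ set
$$\overline S_n(\la,\la')=(N_\la N_{\la'})^{-1/2}\sum_{x\in V_\la,\,y\in V_{\la'}}S_n(x,y).$$
These are the matrix entries of $S_n$ acting on $K$-invariant functions.

\begin{prop}\label{llt}
Suppose that $n'/n\to u>0$, $\la/\sqrt n\to x\in\ka_+$ and $\la'/\sqrt n\to y\in\ka_+$. There are constants $c_1,c_2>0$ such that
\begin{align*}
n^{1-k+r/2}\,\overline S_{n'}(\la,\la')&\to c_1u^{k-1}\sk_u(x,y),\\
n^{1-k+(r+|\kR^+|)/2}\,\overline S_{n'}(0,\la')&\to c_2u^{k-1}\sk_u(0,y).
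\end{align*}
If $\per=2$, this holds along values of $n'$ with the parity of the paths being counted; for the other parity the kernels vanish. The left sides are bounded uniformly in $\la,\la'\in P^+$ and $n'\le n$.
\end{prop}
\begin{proof}
Let $e_\la(\theta)=N_\la^{1/2}P_\la(i\theta)$. By Plancherel's formula, $\overline S_{n'}(\la,\la')=\int\hat S_{n'}e_\la\overline{e_{\la'}}\,d\mathsf m$. By \eqref{macdo}, $|e_\la(\theta)|\le C|\bc(i\theta)|$, while $e_0=1$. With \eqref{Shat}, this gives the uniform bounds.

Now replace $\theta$ by $\theta/\sqrt n$. Up to nonzero constants, $e_\la/\bc$ tends to $\sum_w\det(w)e^{i\av{w\theta,x}}$, and $n^{|\kR^+|/2}e_0/\bc$ tends to $\pi(i\theta)$. We apply dominated convergence, using \eqref{Shat} and \eqref{Slim}. The resulting Gaussian integrals are nonzero multiples of $\sk_u(x,y)$ and $\sk_u(0,y)$. For the second one we use that $\pi$ is harmonic. If $\per=2$, the neighborhood of $\theta_*$ gives the same contribution multiplied by $(-1)^{n'}e^{i\av{\theta_*,\la-\la'}}$.
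\end{proof}

\section{Convergence of polygons toward the bridge of the intrinsic BM}

We can now prove the main result.

\begin{theo}\label{main}
There is a constant $C_0\in(0,\infty)$ such that, when $n\to\infty$ along multiples of $\per$,
$$p_n\sim C_0\,\mu^n\,n^{-\nu/2}.$$
Moreover, if $\om$ is uniform in $\kP_n$, then $Z^\om$ converges in law in $C([0,1],\overline{\ka_+})$ toward $I^0$.
\end{theo}
\begin{proof}
Let $\M_n$ be the measure which gives mass $n^{\nu/2}\mu^{-n}$ to $Z^\om$ for each $\om\in\kP_n$. We must show that $\M_n$ converges to a positive multiple of the law of $I^0$. We will compare polygons with closed chains of independent walks, to which Proposition \ref{llt} applies.

\emph{Step 1: a priori bounds.} By \eqref{loop}, the total mass of $\M_n$ is bounded. For $t\le n/2$, Proposition \ref{heat} gives
$$\mu^{-n}\sum_{\om\in\kP_n}d(O,\om_t)^4\le\sum_xG_t(O,x)\,d(O,x)^4\,G_{n-t}(x,O)\le Cn^{-\nu/2}t^2.$$
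By rerooting, the same bound holds for any two times at cyclic distance $t$. Kolmogorov's criterion then controls the modulus of continuity of $\om$ for the metric $d/\sqrt n$. In particular $(\M_n)$ is tight.

Consider the polygons which come within distance $j$ of $\om_t$ at a time whose cyclic distance to $t$ exceeds $\ell$. By rerooting and Proposition \ref{heat}, their total mass is at most
\begin{equation}\label{return2}
C(j)\,n^{\nu/2}\sum_{\ell<i<n-\ell}i^{-\nu/2}(n-i)^{-\nu/2}\le C(j)\,\ell^{-2}.
\end{equation}

We evaluate observables on a polygon through the walk $\om[0,n-1]$, whose weight is of order $\mu^{-n}$. The bound for $f^\ell$ in Proposition \ref{lln} is exponential, so it survives the factor $n^{\nu/2}$. Using \eqref{return2} in place of \eqref{return}, we see that \eqref{eqlln} holds for $\Gamma$-invariant observables when walks and their weights are replaced by polygons and their masses. The limits $\av f$ are the same.

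The switch maps polygons to polygons, and moves $Z^\om$ by $O(n^{-1/2})$ in uniform norm. So Lemma \ref{pattern} implies that, for every bounded uniformly continuous functional $F$,
\begin{equation}\label{ratio}
\M_{n+\per}(F)-\M_n(F)\to0.
\end{equation}

\emph{Step 2: necklaces.} Fix $l\ge2$ and put $J=lk$. A \emph{necklace} is a sequence of $J$ walks whose concatenation is a closed path of length $n$ from $O$. We give it mass $n^{\nu/2+1-J}\mu^{-n}$. By \eqref{loop}, the total mass is bounded.

Let $\Psi$ be a continuous function with compact support in $\{0<u_1<\dots<u_{l-1}<1\}\times\ka^{l-1}$. We evaluate it on a necklace by taking for $nu_i$ the time at which the $(ik)$-th walk ends, and for $\sqrt n\,x_i$ the radial part at this time. Let $T_n(\Psi)$ be the resulting integral. With $\la_0=\la_l=0$, it equals
$$n^{\nu/2+1-J}\sum_{n_1+\dots+n_l=n}\ \sum_{\la_1,\dots,\la_{l-1}}\Psi\prod_{i=1}^l\overline S_{n_i}(\la_{i-1},\la_i).$$
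This is a Riemann sum. By Proposition \ref{llt}, bounded convergence and \eqref{fdd},
\begin{equation}\label{neck}
T_n(\Psi)\to C_l\,\E[\overline\Psi(I^0)],
\end{equation}
where $C_l>0$ does not depend on $\Psi$, and
$$\overline\Psi(Z)=\int\Psi(u,Z_{u_1},\dots,Z_{u_{l-1}})\prod_{i=1}^l\frac{(u_i-u_{i-1})^{k-1}}{(k-1)!}\,du_1\cdots du_{l-1}.$$
If $\per=2$, the parity constraints retain a proportion $2^{1-l}$ of the terms, which only affects $C_l$.

\emph{Step 3: erasing the junctions.} Fix integers $j_0$ and $\ell>j_0$. Call a necklace \emph{good} if each of its walks is longer than $\ell+2j_0$, and no vertex is visited at two times with cyclic distance more than $j_0$. By \eqref{loop}, the first condition fails with mass $O(1/n)$.

If the second fails, cut the necklace at the two times. This gives two closed chains, of lengths $m$ and $n-m$ with $j_0<m\le n/2$. They consist of $i+1$ and $J-i+1$ walks, where $1\le i\le J-1$, because neither chain lies inside a single walk. Reroot at the repeated vertex. By \eqref{loop}, the mass of this event is at most
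$$Cn^{\nu/2+1-J}\sum_{i=1}^{J-1}\ \sum_{j_0<m\le n/2}m^{i-\nu/2}n^{J-i-\nu/2}\le C\sum_{m>j_0}m^{1-\nu/2}\le C/j_0.$$

In a good necklace, apply the erasure of Section \ref{seclln} at each of the $J$ junctions. After rerooting, the result is a \emph{decorated polygon}, which consists of:
\begin{itemize}
\item a polygon $\om\in\kP_{n-j}$, with marked times $0=t_1<\dots<t_J<n-j$;
\item for each $i$, a pair $(\eta',\eta'')$ counted by $\Lambda_{j_i}^\ell(\om,t_i)$, where $j_i\le j_0$ and $\sum j_i=j$.
\end{itemize}
Here the windows are read cyclically. We give decorated polygons the same mass as necklaces. The erasure is injective, since the necklace is recovered by inserting the pairs back.

Conversely, suppose that in a decorated polygon the marks are more than $2\ell$ apart, and $\om$ does not come within distance $2j_0$ of $\om_{t_i}$ outside the window of radius $\ell$ around $t_i$. Then inserting the pairs gives a necklace, whose erasure is the given decorated polygon. By \eqref{return2}, the other decorated polygons have mass at most $C(j_0)\ell^{-2}+o(1)$.

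These operations move times and vertices by bounded amounts. Let $T_n'(\Psi)$ be the integral of $\Psi$ over decorated polygons, evaluated at the marks $t_{ik+1}$. We have shown that
\begin{equation}\label{compare}
\limsup_n|T_n(\Psi)-T_n'(\Psi)|\le\big(C/j_0+C(j_0)\ell^{-2}\big)\|\Psi\|_\infty.
\end{equation}

\emph{Step 4: averaging the decorations.} Summing over the pairs produces the factor $\prod_i\Lambda_{j_i}^\ell(\om,t_i)$. By rerooting, we may let $t_1$ be uniform on the polygon instead of $0$. Then $\Psi$ is evaluated at time differences from $t_1$ and at positions relative to $\om_{t_1}$.

Divide the time circle into a large fixed number of equal arcs. The choices in which two marks share an arc have small mass. By the modulus of continuity of Step 1, outside a set of small mass, $\Psi$ is almost constant while each mark stays in a given arc. By the law of large numbers of Step 1, the average of $\Lambda_j^\ell$ over each arc is $\av{\Lambda_j^\ell}+o(1)$. So each factor $\Lambda_{j_i}^\ell$ can be replaced by $\av{\Lambda_{j_i}^\ell}$, at a total cost $o(1)$.

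Now reroot back and sum over the marks. This gives $\M_{n-j}(\overline\Psi)+o(1)$ for each choice of the $j_i$. Only multiples of $\per$ occur as values of $j$, so \eqref{ratio} yields
$$T_n'(\Psi)=\kappa(j_0,\ell)^J\,\M_n(\overline\Psi)+o(1),\qquad\kappa(j_0,\ell)=\sum_{j\le j_0}\av{\Lambda_j^\ell}.$$
When $\ell\to\infty$ and then $j_0\to\infty$, the number $\kappa(j_0,\ell)$ tends to $\kappa=\sum_j\av{\Lambda_j}\in[1,\beta]$. With \eqref{neck} and \eqref{compare}, we conclude that
$$\M_n(\overline\Psi)\to\kappa^{-J}C_l\,\E[\overline\Psi(I^0)].$$

Let $\M$ be a subsequential limit of $\M_n$. The last formula holds for all $\Psi$. So the marginal of $\M$ at $(u_1,\dots,u_{l-1})$ is $\kappa^{-J}C_l$ times that of $I^0$, for almost all times, and then for all times by continuity. In particular $\kappa^{-lk}C_l$ is the total mass of $\M$. It is thus a positive constant $C_0$, which depends neither on $l$ nor on the subsequence. Hence $\M$ is $C_0$ times the law of $I^0$.
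\end{proof}

\section{Convergence of the $F_0$-self-avoiding walk toward the intrinsic BM}

The $F_0$-random walk of \cite{S} gives each path a probability proportional to its probability for the original walk, multiplied by $F_0$ at its endpoint. By analogy, the \emph{$F_0$-self-avoiding walk} of length $n$ is the walk from $O$ chosen with probability proportional to $F_0(\om^+)$. On $K$-invariant events its law is $\wt/a_n$. So its radial part has the same law as under the measure with tilt $1/2$ of \cite{Hu}.

\begin{theo}\label{open}
When $n\to\infty$, we have $\sum_xc_n(O,x)F_0(x)\sim a_\infty\mu^n$. Moreover, if $\om$ is the $F_0$-self-avoiding walk of length $n$, then $Z^\om$ converges in law in $C([0,1],\overline{\ka_+})$ toward $(I_u,0\le u\le1)$.
\end{theo}
\begin{proof}
We follow the proof of Theorem \ref{main}, now giving mass $\mu^{-n}F_0(\om^+)$ to each walk of length $n$. The total mass is $a_n$. Step 1 follows from \eqref{an}, the second bound of Proposition \ref{heat}, \eqref{return}, Proposition \ref{lln} and Lemma \ref{pattern}.

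Replace necklaces by open chains of $J$ walks from $O$, with mass $n^{1-J}\mu^{-n}F_0(\om^+)$, and let $\Psi$ depend also on the final radial part $\la_l/\sqrt n$. In Step 2 we now sum over $\la_l$ as well, with the extra factor $N_{\la_l}^{1/2}F_0(\la_l)$. When $\la_l/\sqrt n\to x_l\in\ka_+$, this factor is asymptotic to a constant times $n^{|\kR^+|/2}\pi(x_l)$. So the limit is given by the first density in \eqref{fdd}.

In Step 3, a vertex visited at two times at distance $m>j_0$ splits the chain into a closed chain of $i+1\ge2$ walks and an open chain of $J-i+1$ walks. By \eqref{loop} and \eqref{an}, this has mass at most
$$Cn^{1-J}\sum_{i=1}^{J-1}\ \sum_{j_0<m\le n}m^{i-\nu/2}n^{J-i}\le C/j_0.$$
The rest of Steps 3 and 4 applies with $J-1$ junctions, with \eqref{return} in place of \eqref{return2}, and without rerooting. So the measures converge to a positive multiple of the law of $I$. In particular $a_n$ converges, and its limit is $a_\infty$ by Proposition \ref{pole}.
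\end{proof}

\begin{rem}
\emph{On a regular tree $a_n\asymp n$, so Theorems \ref{bubble} and \ref{open} both fail in rank one. The gain in Lemma \ref{slice} needs a root together with a nonconstant height that is invariant under its Levi subgroup. For this reason the proof does not cover the product of a tree with $\mathbb Z^d$, where the same questions can be asked with $\nu=3+d$. We have not treated nonsplit groups or exotic buildings either.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABJ} J.-Ph. Anker, Ph. Bougerol, T. Jeulin, \emph{The infinite Brownian loop on a symmetric space}, Rev. Mat. Iberoamericana 18 (2002).

\bibitem{Bi} Ph. Biane, \emph{Quelques propri\'et\'es du mouvement brownien dans un c\^one}, Stochastic Process. Appl. 53 (1994).

\bibitem{BR} A. Blanc-Renaudie, \emph{Markovian renormalisation for percolation in high-dimension: semi-decidability of mean field behavior}, arXiv:2609.20764.

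\bibitem{BJ} Ph. Bougerol, T. Jeulin, \emph{Brownian bridge on hyperbolic spaces and on homogeneous trees}, Probab. Theory Related Fields 115 (1999).

\bibitem{Bo} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974).

\bibitem{BS} D. Brydges, T. Spencer, \emph{Self-avoiding walk in 5 or more dimensions}, Comm. Math. Phys. 97 (1985).

\bibitem{Ca} P. Cartier, \emph{Representations of $p$-adic groups: a survey}, Proc. Sympos. Pure Math. 33, Part 1 (1979).

\bibitem{DMPS} H. Duminil-Copin, A. Markar, R. Panis, G. Slade, \emph{A random walk approach to high-dimensional critical phenomena}, arXiv:2605.21438.

\bibitem{FH} R. Fitzner, R. van der Hofstad, \emph{Generalized approach to the non-backtracking lace expansion}, Probab. Theory Related Fields 169 (2017).

\bibitem{HW} J. M. Hammersley, D. J. A. Welsh, \emph{Further results on the rate of convergence to the connective constant of the hypercubical lattice}, Quart. J. Math. Oxford 13 (1962).

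\bibitem{HS} T. Hara, G. Slade, \emph{Self-avoiding walk in five or more dimensions. I. The critical behaviour}, Comm. Math. Phys. 147 (1992).

\bibitem{Hu} T. Hutchcroft, \emph{Self-avoiding walk on nonunimodular transitive graphs}, Ann. Probab. 47 (2019).

\bibitem{Ke} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963).

\bibitem{LP} R. Lyons, Y. Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{M} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.

\bibitem{MS} N. Madras, G. Slade, \emph{The self-avoiding walk}, Birkh\"auser, 1993.

\bibitem{MW} N. Madras, C. C. Wu, \emph{Self-avoiding walks on hyperbolic graphs}, Combin. Probab. Comput. 14 (2005).

\bibitem{Pan} C. Panagiotis, \emph{Self-avoiding walks and polygons on hyperbolic graphs}, arXiv:1908.00127.

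\bibitem{Pa1} J. Parkinson, \emph{Spherical harmonic analysis on affine buildings}, Math. Z. 253 (2006).

\bibitem{Pa2} J. Parkinson, \emph{Isotropic random walks on affine buildings}, Ann. Inst. Fourier 57 (2007).

\bibitem{S} B. Schapira, \emph{Random walk on a building of type $\tilde A_r$ and Brownian motion of the Weyl chamber}, arXiv:math/0611529.

\bibitem{Sl} G. Slade, \emph{The lace expansion and its applications}, Lecture Notes in Math. 1879, Springer, 2006.

\bibitem{Tr} B. Trojan, \emph{Heat kernel and Green function estimates on affine buildings}, arXiv:1310.2288.

\end{thebibliography}

\end{document}
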